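\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\bf GENERALIZED DUALITY TRANSFORMATIONS OF $Z_N$ CHAINS\\[1mm]
WITH MULTISPIN INTERACTIONS\\[1mm] AND THEIR CLASSIFICATION}\\[12mm]
{\bf Abstract}
\end{center}

\noindent
The duality which exchanges the anisotropy and the field parameter of the $XY$ chain is extended to $N$-state chains with any number $m$ of couplings per cell. These include a $Z_N$ version of the $XY$ chain, Baxter's clock chain and Fendley's free fermions in disguise. Every permutation of the couplings is realized by an explicit similarity transformation, and no parameter values have to be excluded. For open chains with arbitrary non-zero site-dependent couplings we find all dualities which act cell by cell, and we show that their existence is decided by spectra alone. A closed chain with generic positive couplings has exactly $m!$ duals with positive couplings, itself included.

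\newpage

We study a family of $N$-state quantum chains, the simplest of which has the Hamiltonian
\begin{equation}\label{HN}
H_N(\eta,q)=-\frac12\sum_{j=1}^{L-1}\Bigl(\eta\,X_jX_{j+1}^{-1}+\eta^{-1}Y_jY_{j+1}^{-1}+q\,Z_j+q^{-1}Z_{j+1}^{-1}\Bigr).
\end{equation}
Here $N\ge2$, the parameters $\eta$ and $q$ are non-zero complex numbers, and each site carries the $N\times N$ shift and clock matrices:
\begin{equation}
X^N=Z^N=1,\qquad ZX=\omega XZ,\qquad Y=X^{-1}Z,\qquad \omega=e^{2\pi i/N}.
\end{equation}
For $N=2$ one has $X=\sigma^x$, $Y=-i\sigma^y$ and $Z=\sigma^z$, so that (\ref{HN}) is the anisotropic $XY$ chain in a magnetic field with particular boundary terms.

Hinrichsen \cite{Hin} constructed a similarity transformation between $H_2(\eta,q)$ and $H_2(q,\eta)$ which interpolates between the identity and the Ising duality. It acts bond by bond and exists unless $(q/\eta)^L=-1$. The same self-duality has been treated with bond algebras \cite{CON}, and further deformations of the Ising duality have been obtained from integrability \cite{Zhu}. Recently Masaoka and Cao \cite{MC} classified the translation-invariant finite-range Hamiltonians, including interacting ones, which are exchanged by a large family of such deformations. The transformations of Refs.~\cite{Hin,MC} are linear maps of Jordan-Wigner fermions, and this method does not reach the chain (\ref{HN}) for $N>2$.

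Our aim is to remove the restrictions to linear maps of fermions, to two parameters and to uniform couplings, and then to determine all dualities of this kind. We work with operators $h_1,\ldots,h_M$ which obey, for a given $m\ge2$,
\begin{equation}\label{alg}
h_i^N=1,\qquad
h_ih_k=\begin{cases}\omega\,h_kh_i & 0<k-i<m\\ h_kh_i & k-i\ge m.\end{cases}
\end{equation}
We use either the multispin realization
\begin{equation}\label{multi}
h_i=X_{i-m+1}\cdots X_{i-1}Z_i,\qquad \gamma_i=X_i,
\end{equation}
where $X_i=1$ for $i\le0$, or, if $m=2$ and $M=2L-1$, the clock realization
\begin{equation}\label{clock}
h_{2j-1}=Z_j,\quad h_{2j}=X_jX_{j+1}^{-1},\qquad
\gamma_{2j-1}=X_j,\quad \gamma_{2j}=(Z_1\cdots Z_j)^{-1}.
\end{equation}
In both cases the auxiliary operator $\gamma_i$ satisfies $\gamma_i^N=1$ and $h_i\gamma_i=\omega\gamma_ih_i$, and it commutes with all other $h_k$. A linear combination of the $h_i$ is Baxter's clock chain for $m=2$ \cite{Baxter,FP}, Fendley's chain of free fermions in disguise for $N=2$ and $m=3$ \cite{FFD}, and the multispin chain of Alcaraz and Pimenta in general \cite{AP}.

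Let us write $h_{j,r}=h_{(j-1)m+r}$ and call $j$ the cell and $r=1,\ldots,m$ the row of this generator. For $n$ cells ($mn\le M$) and couplings $t=(t_{j,r})$ we define
\begin{equation}\label{EC}
E_j(t)=\sum_{r=1}^m t_{j,r}\,h_{j,r}\quad(1\le j\le n),\qquad
C_j=h_{j,m}\,h_{j+1,m-1}\cdots h_{j+m-1,1},
\end{equation}
the latter whenever all its factors exist. By a {\it duality} between $t$ and $t'$ we mean an invertible operator $U$ with
\begin{equation}\label{dual}
U\,E_j(t)\,U^{-1}=E_j(t')\qquad\mbox{for all } j.
\end{equation}
The chain (\ref{HN}) belongs to the clock realization with $n=L-1$, $t_{j,1}=q$ and $t_{j,2}=\eta$. In this case $C_j=X_jY_{j+1}$, and
\begin{equation}\label{HEC}
H_N(\eta,q)=-\frac12\sum_{j=1}^{L-1}\Bigl(1+\frac{1}{q\eta}\,C_j^{-1}\Bigr)E_j .
\end{equation}

\vspace{5mm}
We state the results before deriving them. They hold for all $N\ge2$ and $m\ge2$.

\medskip\noindent
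{\bf (A)} {\it Let $t_{j,r}=t_r$ be arbitrary complex numbers independent of $j$, and let $t'$ be any permutation of them. Then there is a duality between $t$ and $t'$ which commutes with all $C_j$.}

\medskip\noindent
Hence the couplings may be permuted in {\it any} Hamiltonian which is a polynomial in the $E_j$ and $C_j^{\pm1}$, for example
\begin{equation}\label{Hbar}
\bar H=\sum_j\Bigl(a_jE_j+b_j\,(E_jE_{j+1}+E_{j+1}E_j)+c_jC_j\Bigr)
\end{equation}
with arbitrary coefficients, without changing its Jordan form. For the chain (\ref{HN}) the transformation is an ordered product of functions of the parafermions of Fradkin and Kadanoff \cite{FrK},
\begin{equation}\label{VXY}
V=W(\psi_1)\,W(\psi_2)\cdots W(\psi_L),\qquad \psi_j=Z_1\cdots Z_{j-1}X_j,
\end{equation}
where $W$ is defined on the eigenvalues of $\psi_j$ by
\begin{equation}\label{WXY}
W(\omega^s)=\prod_{l=1}^{s}\frac{q-z\,\omega^l}{\eta},\qquad z^N=q^N-\eta^N .
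\end{equation}
It satisfies the three local identities
\begin{align}
V\,(q\,Z_j+\eta\,X_jX_{j+1}^{-1})\,V^{-1}&=\eta\,Z_j+q\,X_jX_{j+1}^{-1},\label{id1}\\
V\,(q\,Y_jY_{j+1}^{-1}+\eta\,Z_{j+1}^{-1})\,V^{-1}&=\eta\,Y_jY_{j+1}^{-1}+q\,Z_{j+1}^{-1},\label{id2}\\
V\,X_jY_{j+1}\,V^{-1}&=X_jY_{j+1},\label{id3}
\end{align}
and therefore $VH_N(\eta,q)V^{-1}=H_N(q,\eta)$ for all non-zero $\eta$ and $q$. For $N=2$ this includes the values excluded in Ref.~\cite{Hin}.

For site-dependent couplings we put $T_{j,r}=t_{j,r}^N$ and introduce the numbers
\begin{equation}\label{inv}
I_{j,k}(t)=\sum_{m\ge r_1>r_2>\cdots>r_k\ge1}T_{j,r_1}T_{j+1,r_2}\cdots T_{j+k-1,r_k},
\end{equation}
where $1\le k\le m$ and $1\le j\le n-k+1$. The main result says that they form a complete set of invariants.

\medskip\noindent
{\bf (B)} {\it For arbitrary non-zero complex couplings $t_{j,r}$ and $t'_{j,r}$ the following statements are equivalent:
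\begin{enumerate}
\item[(i)] For all $a_1,\ldots,a_n$ the operators $\sum_ja_jE_j(t)$ and $\sum_ja_jE_j(t')$ have the same eigenvalues, counted with algebraic multiplicity.
\item[(ii)] $I_{j,k}(t)=I_{j,k}(t')$ for all $j$ and $k$.
\item[(iii)] There is a duality between $t$ and $t'$.
\end{enumerate}
The duality can be composed of at most $m(m-1)$ of the explicit operators (\ref{V}) below and one monomial in the $\gamma_i$.}

\medskip\noindent
For uniform couplings and $n\ge m$ the $I_{j,k}$ are the elementary symmetric functions of $t_1^N,\ldots,t_m^N$. Thus the permutations in (A), combined with multiplications by $N$th roots of unity, are the only dualities between such chains. Some condition on vanishing couplings is needed in (B): for $n=1$, $m=2$, $t_{1,1}^N=-t_{1,2}^N\ne0$ and $t'=0$, statement (ii) holds and (iii) fails.

A closed chain is defined by (\ref{multi}) with $M=mn$ and all site indices taken modulo $M$. The cell index in (\ref{inv}) then runs over all values modulo $n$.

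\medskip\noindent
{\bf (C)} {\it Consider a closed chain with $n>m$ cells. Assume that the $T_{j,r}$ are either positive, or non-zero and independent of $j$, and that the products $P_r=\prod_jT_{j,r}$ are pairwise different. Then (i), (ii) and (iii) are again equivalent, and they are satisfied by exactly $m!$ arrays $(T'_{j,r})$, one for each ordering of $P_1,\ldots,P_m$.}

\medskip
For $N=2$ and real couplings all these dualities can be chosen unitary. Indeed the $E_j$ are then Hermitian, so $U^\dagger U$ commutes with them and $U$ may be replaced by $U(U^\dagger U)^{-1/2}$. For $N>2$ the Hamiltonians are in general not Hermitian, as is already the case for Baxter's chain.

Several ingredients of the derivation are known from other contexts. The function (\ref{WXY}) is the cyclic quantum dilogarithm \cite{FaK}, which also appears in the intertwiners of the generalized chiral Potts model \cite{BKMS}. Products of quantum dilogarithms form the Baxter operators of relativistic Toda chains \cite{PS,SS}. The numbers (\ref{inv}) are the invariants of the geometric $R$-matrix \cite{KNY}, which was quantized, as an automorphism of a skew field, by Inoue, Lam and Pylyavskyy \cite{ILP}. The use of $N$th powers to label representations is familiar from quantum groups at roots of unity \cite{DKP}; in (B), however, we assume neither irreducibility nor generic couplings. Finally, the spectrum of an open chain which is linear in the $h_i$ is known \cite{Baxter,FP,FFD,AP,Mann}, and for $N=2$, $m=3$ Pozsgay has found a circuit which diagonalizes it \cite{Poz}. A diagonalizing transformation depends on the coefficients $a_j$. A duality does not, and for this reason it also applies to (\ref{HN}) and (\ref{Hbar}).

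\vspace{5mm}
We begin the derivation with an elementary transformation which acts on two neighbouring rows. Fix $r<m$ and put $u_j=h_{j,r}$ and $v_j=h_{j,r+1}$. Relations involving a generator which does not exist are to be omitted. From (\ref{alg}) one finds that $K_j=u_jv_j^{-1}$ obeys
\begin{equation}\label{K}
K_jh=\omega\,hK_j\quad(h=u_j,\,v_j),\qquad
K_jh=\omega^{-1}hK_j\quad(h=v_{j-1},\,u_{j+1})
\end{equation}
and commutes with every other generator. Define
\begin{equation}\label{psi}
\psi_1=\gamma_r,\qquad \psi_{j+1}=u_j\,\psi_j\,v_j^{-1}\qquad(1\le j\le n).
\end{equation}
Since $\psi_{j+1}$ is proportional to $K_j\psi_j$, induction gives
\begin{equation}\label{psih}
u_j\psi_j=\omega\,\psi_ju_j,\qquad \psi_jv_{j-1}=\omega\,v_{j-1}\psi_j,
\end{equation}
and shows that $\psi_j$ commutes with all remaining generators, in particular with all other rows. The product $C_k$ contains either both or neither of $v_{j-1}$ and $u_j$, so that $\psi_j$ commutes with it too. Moreover
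\begin{equation}\label{para}
\psi_j^N=1,\qquad \psi_k\psi_j=\omega\,\psi_j\psi_k\quad(j<k).
\end{equation}
For the first relation, recall that $(ab)^N=(-1)^{N-1}a^Nb^N$ if $ab=\omega^{\pm1}ba$, and apply this twice to (\ref{psi}). For the second, note that $u_j$ is the only factor of $\psi_k=u_{k-1}\cdots u_j\psi_jv_j^{-1}\cdots v_{k-1}^{-1}$ which does not commute with $\psi_j$.

Let $x_j,y_j$ and $x'_j,y'_j$ be two sets of couplings for these rows, with $y_j\ne0$ and $x'_j\ne0$, such that
\begin{equation}\label{cond}
x_j^N+y_j^N=x_j'^N+y_j'^N\quad(j\le n),\qquad
y_jx_{j+1}=y'_jx'_{j+1}\quad(j<n).
\end{equation}
Choose $z_1$ with $z_1^N=x_1^N-x_1'^N$ and put $z_{j+1}=z_jx'_{j+1}/y_j$. Then
\begin{equation}\label{z}
z_j^N=x_j^N-x_j'^N=y_j'^N-y_j^N
\end{equation}
for all $j\le n$, because (\ref{cond}) implies $(y_j'^N-y_j^N)\,x_{j+1}'^N=y_j^N(x_{j+1}^N-x_{j+1}'^N)$. We define linear functions $g_1,\ldots,g_{n+1}$ by
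\begin{equation}\label{g}
g_j(\xi)=\frac{x_j-z_j\xi}{x'_j},\qquad
g_{j+1}(\xi)=\frac{y'_j-z_j\xi}{y_j}\qquad(1\le j\le n).
\end{equation}
The two formulas agree where they overlap, by (\ref{cond}) and the definition of $z_{j+1}$. Because $\prod_{s=1}^N(x-z\omega^s)=x^N-z^N$, Eq.~(\ref{z}) gives $\prod_{s=1}^Ng_j(\omega^s)=1$. Therefore $W_j(\omega^s)=g_j(\omega)g_j(\omega^2)\cdots g_j(\omega^s)$ is a well-defined function on the $N$th roots of unity, it vanishes nowhere, and
\begin{equation}\label{Wrec}
W_j(\xi)=g_j(\xi)\,W_j(\omega^{-1}\xi).
\end{equation}
In particular the operator
\begin{equation}\label{V}
V=W_1(\psi_1)\,W_2(\psi_2)\cdots W_{n+1}(\psi_{n+1})
\end{equation}
is invertible. It commutes with the other rows and with all $C_k$, and we claim that
\begin{equation}\label{step}
V\,(x_ju_j+y_jv_j)\,V^{-1}=x'_ju_j+y'_jv_j\qquad(1\le j\le n).
\end{equation}

To see this, abbreviate $W_j=W_j(\psi_j)$. Eqs.~(\ref{psih}) and (\ref{Wrec}) give
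\begin{equation}\label{conj}
W_{j+1}\,v_j\,W_{j+1}^{-1}=g_{j+1}(\psi_{j+1})\,v_j,\qquad
W_j\,u_j\,W_j^{-1}=u_j\,g_j(\psi_j)^{-1}.
\end{equation}
In (\ref{step}) the factors $W_k$ with $k>j+1$ act first and have no effect. The factor $W_{j+1}$ commutes with $u_j$, and since $\psi_{j+1}v_j=u_j\psi_j$ it produces
\begin{equation}
x_ju_j-z_j\,\psi_{j+1}v_j+y'_jv_j\;=\;x'_j\,u_j\,g_j(\psi_j)+y'_jv_j .
\end{equation}
The factor $W_j$ commutes with $v_j$ and removes $g_j(\psi_j)$. The remaining factors commute with $u_j$ and $v_j$, which proves (\ref{step}).

Statement (A) follows at once. The choice $x_j=y'_j=t_r$, $y_j=x'_j=t_{r+1}$ satisfies (\ref{cond}), so $V$ interchanges $t_r$ and $t_{r+1}$ if $t_{r+1}\ne0$. If $t_{r+1}=0\ne t_r$ we take the inverse of the transformation in the opposite direction, and if both vanish there is nothing to do. These interchanges generate all permutations. In the clock realization (\ref{V}) becomes (\ref{VXY}), which gives (\ref{id1}) and (\ref{id3}). Multiplying (\ref{id1}) from the left by $C_j^{-1}$ we obtain (\ref{id2}).

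\vspace{5mm}
We turn to statement (B). It is clear that (iii) implies (i). To show that (ii) implies (iii), we connect $t$ with $t'$ by elementary transformations in such a way that no intermediate coupling vanishes or diverges.

First we extend both arrays $T$ and $T'$ to all $j\ge1$, keeping the entries non-zero and (ii) valid. This is only an auxiliary device, and the quantum chain keeps its length. Suppose that the arrays are defined up to cell $l$. Adding one cell creates the invariants $I_{l+2-k,k}$ with $1\le k\le\min(m,l+1)$. The $k$th of these is a linear form in $T_{l+1,1},\ldots,T_{l+1,m-k+1}$, and the coefficient of the last variable is non-zero because it is a single product of old entries. The forms are therefore independent, so they can take any prescribed values. The same holds for $T'$. Hence the pairs of new cells with equal invariants form a vector space which projects onto both factors $\mathbb C^m$. It lies in no coordinate hyperplane, and so it contains a pair without zero entries.

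Now consider sequences $f=(f(1),f(2),\ldots)$, the shift $(Sf)(j)=f(j+1)$, and the surjective operators
\begin{equation}
(B_rf)(j)=f(j)+T_{j,r}\,f(j+1).
\end{equation}
Their product $B=B_m\cdots B_1$ acts as
\begin{equation}\label{B}
(Bf)(j)=f(j)+\sum_{k=1}^mI_{j,k}\,f(j+k).
\end{equation}
Thus (ii) means that $T$ and $T'$ are two factorizations of the same difference operator. Such factorizations correspond to flags in the $m$-dimensional space $\mathcal K=\ker B$. This correspondence is classical (see e.g.\ Ref.~\cite{MV}), and we derive the version which is needed here.

Call an $r$-dimensional space of sequences {\it regular} if the map $f\mapsto(f(j),\ldots,f(j+r-1))$ from it to $\mathbb C^r$ is bijective for every $j\ge1$. The space $\mathcal K_r=\ker(B_r\cdots B_1)$ is regular, since it is defined by a recursion of order $r$ whose first and last coefficients never vanish. Conversely, a regular space $\mathcal V$ of dimension $r$ is annihilated by exactly one operator of the form $D_{\mathcal V}=1+d_1(j)S+\cdots+d_r(j)S^r$, which is found by expressing $f(j)$ through the next $r$ values. Let $\mathcal V\subset\mathcal V'$ be regular of dimensions $r-1$ and $r$. Then $D_{\mathcal V}\mathcal V'$ is spanned by one sequence $\phi$. No $\phi(j)$ vanishes, for otherwise $f(j),\ldots,f(j+r-1)$ would be linearly dependent on $\mathcal V'$. By uniqueness,
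\begin{equation}\label{flag}
D_{\mathcal V'}=\Bigl(1-\frac{\phi(j)}{\phi(j+1)}\,S\Bigr)D_{\mathcal V}.
\end{equation}
So the factorizations of $B$ with non-zero entries are in one-to-one correspondence with the flags $0=\mathcal K_0\subset\mathcal K_1\subset\cdots\subset\mathcal K_m=\mathcal K$ of regular spaces.

Suppose that two such flags differ only in $\mathcal K_r$. By (\ref{flag}) the factorizations differ only in $B_r$ and $B_{r+1}$. They have the same product $B_{r+1}B_r$, because $B_{r+1}B_rD_{\mathcal K_{r-1}}=D_{\mathcal K_{r+1}}$ and $D_{\mathcal K_{r-1}}$ is surjective. In other words, the quantities
\begin{equation}\label{two}
T_{j,r}+T_{j,r+1}\qquad\mbox{and}\qquad T_{j,r+1}\,T_{j+1,r}
\end{equation}
are the same for both. Let $x_j,y_j$ be given $N$th roots of the entries of rows $r$ and $r+1$ of the first factorization. For the second we choose the roots $x'_j$ and $y'_n$ arbitrarily and put $y'_j=y_jx_{j+1}/x'_{j+1}$ for $j<n$. By (\ref{two}) these are roots of the correct entries, and (\ref{cond}) holds. Every change of a single space of the flag is therefore realized by an operator (\ref{V}).

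It remains to connect the flags of $T$ and $T'$ by such changes. Let $f_1,\ldots,f_m$ be a basis of $\mathcal K$ whose first $r$ elements span $\mathcal K_r$ for each $r$, and let $f'_1,\ldots,f'_m$ be such a basis for $T'$. We choose $e_1,\ldots,e_m\in\mathcal K$ such that all the spaces
\begin{equation}\label{mixed}
{\rm span}(e_1,\ldots,e_i,f_1,\ldots,f_k),\qquad
{\rm span}(e_1,\ldots,e_i,f'_1,\ldots,f'_k)\qquad(i+k\le m)
\end{equation}
are regular of dimension $i+k$. This requires that countably many determinants, which are polynomials in $(e_1,\ldots,e_m)$, do not vanish. None of them is identically zero, as one sees by setting $e_l=f_{k+l}$ or $e_l=f'_{k+l}$ for $l\le i$. Their zeros thus form a set of measure zero, and the choice is possible.

Now consider the ordered bases
\begin{equation}
(e_1,\ldots,e_{i-1},\,f_1,\ldots,f_k,\,e_i,\,f_{k+1},\ldots,f_{m-i}),
\end{equation}
where $i=1,\ldots,m-1$ and, for each $i$, the index $k$ decreases from $m-i$ to $0$. Their flags consist of spaces (\ref{mixed}), and the first one is the flag of $T$. Lowering $k$ changes a single space, and the last flag for one value of $i$ equals the first flag for the next. After $m(m-1)/2$ changes we reach the flag of $(e_1,\ldots,e_m)$. Running the same procedure for $T'$ backwards, we arrive after $m(m-1)$ changes at couplings whose $N$th powers are $T'_{j,r}$. They differ from $t'_{j,r}$ by powers of $\omega$, which are removed by conjugation with a monomial in the $\gamma_i$. This proves (iii). Since $e_1$ is almost arbitrary, we also see that an open chain has a continuum of duals.

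\vspace{5mm}
To complete the proof of (B) we recover the $I_{j,k}$ from the spectra in (i). Let $\langle\,\cdot\,\rangle$ be the normalized trace. Conjugation with $\gamma_i$ shows that a product of generators is traceless unless each generator occurs a multiple of $N$ times, in which case the product is a number fixed by (\ref{alg}). Hence the trace does not depend on the realization, and
\begin{equation}\label{Phi}
\Phi=\log\,\Bigl\langle\exp\sum_ja_jE_j(t)\Bigr\rangle
\end{equation}
is a power series in the variables $a_j^NT_{j,r}$. As a series in the $a_j$ it is determined by the spectra in (i).

A contribution to the coefficient of $a_j^Na_{j+1}^N\cdots a_{j+k-1}^N$ involves exactly one generator from each cell, say $h_{j,r_1},\ldots,h_{j+k-1,r_k}$, and may be computed with all other couplings set to zero. Two of these generators fail to commute only if they are neighbours in this list and $r_l>r_{l+1}$. If $r_l\le r_{l+1}$ for some $l$, the list splits into two commuting parts. The trace then factorizes, $\Phi$ is a sum of two terms, and there is no contribution. If $r_1>\cdots>r_k$, the $k$ generators obey (\ref{alg}) with $m=2$. The coefficient in question is therefore
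\begin{equation}\label{coef}
\nu_k\,I_{j,k}(t),
\end{equation}
where $\nu_k$ is the coefficient of $\beta_1^N\cdots\beta_k^N$ in $\log\langle\exp\sum_l\beta_lh_l\rangle$ for the clock realization. We have to show that $\nu_k\ne0$.

Here we use Baxter's result \cite{Baxter,FP}: in the realization (\ref{clock}) the $N^L$ eigenvalues of $\sum_{l=1}^{2L-1}\beta_lh_l$ are $\sum_{i=1}^L\omega^{s_i}\epsilon_i$ with $s_i=0,\ldots,N-1$, where
\begin{equation}\label{baxter}
\prod_{i=1}^L(1-\xi\epsilon_i^N)=Q_{2L-1},\qquad
Q_l=Q_{l-1}-\xi\beta_l^NQ_{l-2},\qquad Q_0=Q_{-1}=1.
\end{equation}
It gives
\begin{equation}
\log\Bigl\langle\exp\sum_l\beta_lh_l\Bigr\rangle=\sum_{k\ge1}\kappa_k\sum_i\epsilon_i^{Nk},
\qquad
\sum_{k\ge1}\kappa_k\,\xi^k=\log\sum_{l\ge0}\frac{\xi^l}{(Nl)!}.
\end{equation}
The sum $\sum_i\epsilon_i^{Nk}$ is $-k$ times the coefficient of $\xi^k$ in $\log Q_{2L-1}$ and is homogeneous of degree $k$ in the $\beta_l^N$. Set $\beta_l=0$ for $l>k$. Then $\log Q_{2L-1}=\sum_{l\le k}\log R_l$, where $R_l=Q_l/Q_{l-1}=1-\xi\beta_l^N/R_{l-1}$ and $R_0=1$. The part linear in $\beta_k^N$ is $-\xi\beta_k^N/R_{k-1}$, and the part of $1/R_l$ linear in $\beta_l^N$ is $\xi\beta_l^N/R_{l-1}$. So $\beta_1^N\cdots\beta_k^N$ occurs in $\log Q_{2L-1}$ with the coefficient $-\xi^k$, and $\nu_k=k\kappa_k$.

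Finally let $F(\xi)=\sum_l(-1)^l\xi^{Nl}/(Nl)!$ and $\varphi_i=-F^{(i)}/F$. These functions satisfy
\begin{equation}
\varphi_N=1,\qquad \varphi_i'=\varphi_{i+1}+\varphi_1\varphi_i,\qquad \varphi_i(0)=0\qquad(1\le i<N),
\end{equation}
so all their Taylor coefficients are non-negative. Comparing series coefficient by coefficient, we get
\begin{equation}
\varphi_1^{(N-1)}\;\ge\;\varphi_{N-1}'\;=\;1+\varphi_1\varphi_{N-1}\;\ge\;1+\xi\varphi_1 .
\end{equation}
By induction on $k$ the coefficient of $\xi^{Nk-1}$ in $\varphi_1$ is strictly positive. This coefficient equals $(-1)^{k-1}Nk\kappa_k$. Thus $\nu_k\ne0$, statement (i) implies (ii), and (B) is proved.

\vspace{5mm}
We come to the closed chain. Since $k\le m<n$, the cells entering (\ref{coef}) form an open segment, so (i) still implies (ii). Note that (ii) forces all $T'_{j,r}$ to be non-zero, because each of them is a factor of some $I_{j,m}$.

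To count the solutions of (ii), extend the couplings periodically. Then $S^n$ preserves each $\mathcal K_r$, and it acts on $\mathcal K_r/\mathcal K_{r-1}\cong\ker B_r$ as multiplication by $(-1)^n/P_r$. Its eigenvalues on $\mathcal K$ are therefore distinct, and an invariant flag is determined by the order in which they appear. It follows that the row products of any solution $T'$ are a permutation of $P_1,\ldots,P_m$, and that this permutation determines $T'$.

All permutations occur, because one can exchange $P_r$ and $P_{r+1}$ while preserving the other rows, the quantities (\ref{two}) and the hypotheses of (C). For uniform couplings one simply exchanges the two rows. For positive couplings one uses the geometric $R$-matrix \cite{KNY} in the following form. Iterating
\begin{equation}
T_{j+1,r}\,\mu_{j+1}=T_{j,r+1}\,\mu_j+1
\end{equation}
shows that $\mu_{j+n}-(P_{r+1}/P_r)\mu_j$ is a positive number independent of the initial value. Hence there is a unique periodic solution, and all its $\mu_j$ have the sign of $P_r-P_{r+1}$. The numbers
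\begin{equation}\label{geom}
\begin{split}
T'_{j,r}&=T_{j,r}-\mu_j^{-1}=T_{j-1,r+1}\,\mu_{j-1}/\mu_j,\\
T'_{j,r+1}&=T_{j,r+1}+\mu_j^{-1}=T_{j+1,r}\,\mu_{j+1}/\mu_j
\end{split}
\end{equation}
are then positive and have the required properties.

It remains to realize such an exchange by a duality; the phases are adjusted with the $\gamma_i$ as before. We choose the roots $x'_j$ arbitrarily and put $y'_j=y_jx_{j+1}/x'_{j+1}$, so that (\ref{cond}) holds for all $j$ modulo $n$. The numbers
\begin{equation}
\lambda=\prod_{j=1}^n\frac{x'_j}{y_j},\qquad A=\prod_{j=1}^n\frac{x_j}{x'_j}
\end{equation}
satisfy $\lambda^N=1$ and $A^N=P_r/P_{r+1}\ne1$. We now start the recursion (\ref{psi}) with $\psi_1=\gamma_r\gamma_{M-m+r+1}^{-1}$. Then (\ref{psih}) holds with the cell indices taken modulo $n$, all $\psi_j^N=1$, and the exchange relation in (\ref{para}) holds for $j<k\le n$. Since $g_{n+1}(\xi)=g_1(\lambda\xi)$, the proof of (\ref{step}) shows that
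\begin{equation}
V=W_1(\psi_1)\cdots W_n(\psi_n)\qquad\mbox{and}\qquad
\hat V=W_2(\psi_2)\cdots W_n(\psi_n)\,W_1(\lambda\psi_{n+1})
\end{equation}
transform $E_j(t)$ into $E_j(t')$ for $1\le j\le n-1$ and for $2\le j\le n$, respectively.

The operators $\Pi=u_1\cdots u_n$, $\Pi'=v_1\cdots v_n$ and $\Lambda=\Pi\,\Pi'^{-1}$ commute with all generators, whereas $\Pi\psi_j=\omega\psi_j\Pi$ and $\Lambda\psi_j=\omega^2\psi_j\Lambda$. We define the component of charge $p$ of an operator $O$ by
\begin{equation}\label{charge}
O_p=\frac1N\sum_{s=0}^{N-1}\omega^{-ps}\,\Pi^s\,O\,\Pi^{-s}.
\end{equation}
Then $V_pE_j(t)=E_j(t')V_p$ for $j\le n-1$, and the same holds with $\hat V_p$ for $j\ge2$. From (\ref{psi}) we get $\psi_{n+1}=\Pi\psi_1\Pi'^{-1}=\omega\psi_1\Lambda$, and thus $\psi_{n+1}^d=\omega^{d^2}\psi_1^d\Lambda^d$. For $d_1+\cdots+d_n\equiv p \pmod N$ this and (\ref{para}) give
\begin{equation}\label{cyc}
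\psi_2^{d_2}\cdots\psi_n^{d_n}\,(\lambda\psi_{n+1})^{d_1}
=\psi_1^{d_1}\psi_2^{d_2}\cdots\psi_n^{d_n}\,(\omega^p\lambda\Lambda)^{d_1}.
\end{equation}
Let $\mathcal P_p$ be the spectral projector of $\Lambda$ on which $\omega^p\lambda\Lambda=1$. Expanding each $W_j$ in powers of its argument, we conclude from (\ref{cyc}) that $\hat V_p\mathcal P_p=V_p\mathcal P_p$. Consequently
\begin{equation}\label{Uring}
U=\sum_{p=0}^{N-1}V_p\,\mathcal P_p
\end{equation}
satisfies $UE_j(t)=E_j(t')U$ for all $n$ cells.

Since $V_p$ maps the range of $\mathcal P_p$ into that of $\mathcal P_{-p}$, the operator $U$ is invertible if all $V_p$ are. To verify this we use the identity
\begin{equation}\label{zeta}
V^{-1}\,\Pi V\Pi^{-1}=A+\zeta,\qquad
\zeta=-\omega\sum_{j=1}^n\frac{x_1\cdots x_{j-1}}{x'_1\cdots x'_j}\,z_j\,\psi_j .
\end{equation}
It follows by induction on the number of factors of $V$. Indeed, if $c$ is a number and $\chi$ is linear in $\psi_1,\ldots,\psi_{k-1}$, then (\ref{para}) and (\ref{Wrec}) give
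\begin{equation}
W_k(\psi_k)^{-1}\,(c+\chi)\,W_k(\omega\psi_k)=c\,g_k(\omega\psi_k)+\chi .
\end{equation}
Iterating (\ref{zeta}) we find $V^{-1}\Pi^sV\Pi^{-s}=\prod_{l=0}^{s-1}(A+\omega^l\zeta)$. As $\zeta$ has charge one, the component of charge zero of this product is $A^s$ for $s<N$. Taking the component of charge zero of $V^{-1}V_p$, we obtain
\begin{equation}\label{norm}
(V^{-1})_{-p}\,V_p=\frac1N\sum_{s=0}^{N-1}(\omega^{-p}A)^s .
\end{equation}
The right-hand side does not vanish because $A^N\ne1$. This completes the proof of (C).

\vspace{5mm}
Let us now see how the known dualities are recovered from (\ref{VXY}). For $N=2$ the $\psi_j$ are Jordan-Wigner fermions, and if $q\ne-\eta$ then $W(\psi)$ is proportional to $1+\rho\psi$ with $\rho^2=(q-\eta)/(q+\eta)$. The even part of $V$ is thus
\begin{equation}
V_0\;\propto\;\sum_{k\ge0}\Bigl(\frac{q-\eta}{q+\eta}\Bigr)^{k}\sum_{j_1<\cdots<j_{2k}}\psi_{j_1}\cdots\psi_{j_{2k}},
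\end{equation}
which is the transformation of Ref.~\cite{Hin}. The computation leading to (\ref{norm}) applies to (\ref{VXY}) with $\Pi=Z_1\cdots Z_L$ and $A=(q/\eta)^L$. For $N=2$ and $p=0$ it yields $\frac12(1+(q/\eta)^L)$. The singularity found in Ref.~\cite{Hin} therefore comes from keeping only the even part, while the full product stays invertible.

At $q=\eta$ we have $V=1$ for every $N$. At $q=0$ the operator $V$ is still invertible, and (\ref{id1}) and (\ref{id2}) become
\begin{equation}
X_jX_{j+1}^{-1}\;\to\;Z_j,\qquad Z_{j+1}\;\to\;Y_j^{-1}Y_{j+1}.
\end{equation}
A diagonal change of basis on each site leaves $Z$ unchanged and turns the weighted cyclic shift $Y$ into a multiple of $X^{-1}$. The result is $h_i\to h_{i-1}$, the Kramers-Wannier duality of the $Z_N$ chain.

The exchange of $q$ and $\eta$ can thus be understood as the exchange of two factors of the difference operator (\ref{B}). By (B), the cell operators of an open chain determine this product and, up to similarity, depend on nothing else. On a uniform ring the duality (\ref{Uring}) also exchanges the eigenvalues of $\Pi$ and $\Pi'$, which for $m=2$ are the $Z_N$ charge and the boundary twist. Closed chains with coinciding products $P_r$ or with general complex couplings, and chains with vanishing site-dependent couplings, are not covered by our classification.

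\end{document}
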